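# Formal Legendrian Isotopy via Semicharacteristics: Generating Families and Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each even dimension $n\ge 4$, the Legendrian spheres in $\mathbb R^{2n+1}$ fall into two formal isotopy classes that the classical invariants do not distinguish. We show that the class of a sphere with a generating family is given by the total dimension of its generating family cohomology modulo $4$. When $n$ is divisible by $4$, we give a formula for all closed connected Legendrians with generating families, and we extend the result for spheres to all sheaves of microlocal rank one in characteristic different from $2$.

## 1. Introduction

Formal isotopy records the algebraic topology of a Legendrian embedding, and Murphy proved that it classifies loose Legendrians [Mu]. For connected Legendrians of odd dimension in $\mathbb R^{2n+1}=J^1\mathbb R^n$, the formal class is determined by the rotation class and the Thurston–Bennequin number. Up to sign, the latter is the Euler characteristic of linearized contact homology or of generating family homology.

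In even dimensions, the Thurston–Bennequin number depends only on the underlying manifold [EES]. Murphy found a further $\mathbb Z/2$ ambiguity: for even $n\geq4$, each rotation class contains at most two formal classes, and for spheres there are exactly two [Mu, Appendix A]. She relates the two classes of spheres to two sphere bundles, but notes that this distinction disappears when $n=6$. This leaves open the even-dimensional counterpart of the Euler characteristic formula.

**Question.** Can the formal class of an even-dimensional Legendrian be read from its homological invariants?

### 1.1. Formulas

Throughout, $n=2m\ge4$, Legendrians are closed, and generating families are linear at infinity unless stated otherwise. The generating family cohomology $GH^*(f)$ is defined in Section 2.

**Theorem 1.1.** *Let $\Lambda_0,\Lambda_1\subset J^1\mathbb R^n$ be Legendrian embeddings of the same integral homology sphere, with generating families $f_0,f_1$. They are formally isotopic if and only if*
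$$\dim GH^*(f_0;\mathbb F_2)\equiv\dim GH^*(f_1;\mathbb F_2)\pmod 4 .$$

For other manifolds there is a correction term. It involves the kernel $K(f)$ of the natural map $H^m(\Lambda)\to GH^m(f)$.

**Theorem 1.2.** *Suppose that $4\mid n$, and use a field of characteristic different from $2$. Let $\Lambda_0,\Lambda_1$ be Legendrian embeddings of a connected manifold $\Lambda$ with the same rotation class and with generating families $f_0,f_1$. They are formally isotopic if and only if*
$$\sum_{k\ge m}\dim GH^k(f_0)+\sum_{k\ge m}\dim GH^k(f_1)+\dim\frac{K(f_0)}{K(f_0)\cap K(f_1)}$$
*is even.*

In the same dimensions, the formula for spheres does not require a generating family.

**Theorem 1.3.** *Suppose that $4\mid n$, and use a field of characteristic different from $2$. Let $\mathcal F$ be a compactly supported sheaf of microlocal rank one along a Legendrian sphere $\Lambda\subset J^1\mathbb R^n$. Then $\dim\operatorname{Ext}^*(\mathcal F,\mathcal F)$ is congruent to $1$ modulo $4$ if $\Lambda$ is formally isotopic to the standard unknot, and to $3$ otherwise.*

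We do not treat general sheaves in characteristic $2$ or when $n\equiv2\pmod 4$.

### 1.2. Applications

One Legendrian sphere can have arbitrarily many different generating family cohomologies [CGHS]. Taking $\Lambda_0=\Lambda_1$ in Theorem 1.1 relates them.

**Corollary 1.4.** *All generating families of a Legendrian $n$-sphere have the same value of $\dim GH^*(f;\mathbb F_2)$ modulo $4$.*

Bourgeois, Sabloff and Traynor showed that the Poincaré polynomials of generating families of spheres are exactly the polynomials
$$t^n+p(t)+t^{n-1}p(t^{-1}),\qquad p\in\mathbb N[t,t^{-1}];$$
see [BST, Section 6]. Theorem 1.1 then determines the geography of each formal class.

**Corollary 1.5.** *Over $\mathbb F_2$, such a polynomial occurs in the formal class of the unknot if and only if $p(1)$ is even. It occurs in the other class if and only if $p(1)$ is odd.*

A stabilization is loose and changes the formal class of a sphere (Lemma 2.1), so Murphy's $h$-principle gives:

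**Corollary 1.6.** *Two Legendrian $n$-spheres with generating families become Legendrian isotopic after one stabilization each if and only if their mod $2$ generating family cohomologies have the same dimension modulo $4$.*

The closest earlier work is Audin's formula for the double points of closed Lagrangian immersions [Au], which we use below. We also use the immersed fillings and the duality theorem of [BST]; double points of such fillings were studied by Pezzimenti [Pe]. Section 3 adapts the semicharacteristic argument of Kervaire and Milnor [KM, §5], with a parity argument in the spirit of Browder and Livesay [BL].

### Plan of the Paper

Section 2 fixes notation and states the results we need. In Section 3 we compare a generating family with its immersed filling. In Section 4 we compare two fillings and prove Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 5, apart from a torsion computation given in the appendix.

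## 2. Background Notions

Coefficients lie in a field $\mathbb F$, and congruences are modulo $2$ unless stated otherwise.

### 2.1. Crossings and Formal Isotopy

A **formal isotopy** between Legendrian embeddings is a smooth isotopy together with a homotopy, through monomorphisms and relative to the ends, from its derivative to a path of Lagrangian monomorphisms into the contact distribution.

Embeddings with the same rotation class are joined by a Legendrian regular homotopy $h$ [EM]. A generic $h$ has finitely many self-intersections, called **crossings**. Let $I(h)$ be their number modulo $2$. An even-dimensional homology sphere has only one rotation class, since the even homotopy groups of $U$ vanish.

**Lemma 2.1.** *Let $\Lambda_0$ be connected and orientable, and suppose that $I$ vanishes on all loops based at $\Lambda_0$. If $h$ joins $\Lambda_0$ to $\Lambda_1$, then the two are formally isotopic if and only if $I(h)=0$.*

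*Proof.* By hypothesis, $I(h)$ depends only on $\Lambda_1$. Given a formal isotopy, the $h$-principle for Legendrian immersions provides a Legendrian regular homotopy with homotopic formal data. By the Smale–Hirsch theorem, this can be deformed through regular homotopies, relative to the ends, to the smooth isotopy. It therefore has an even number of crossings. Thus $I(h)$ depends only on the formal class of $\Lambda_1$.

A stabilization is reached by an odd number of crossings [EEMS, Lemma 2.1], so both values occur. There are at most two formal classes [Mu, Proposition A.4], and the lemma follows. ∎

### 2.2. Semicharacteristics

The **semicharacteristic** of a finite-dimensional graded vector space $P$ is
$$\hat\chi(P)=\sum_{k\le m}\dim P^k .$$
For a compact $(n+1)$-manifold $W$, put $\hat\chi(W)=\hat\chi(H^*(W))$. If $W$ is oriented with boundary $\Lambda$, then the image $K(W)$ of $H^m(W)\to H^m(\Lambda)$ is **Lagrangian**, meaning that it equals its orthogonal complement for the Poincaré pairing. Write $\beta=\frac12\dim H^*(\Lambda)$. Then
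$$\dim H^*(W)\equiv\chi(W)=\tfrac12\chi(\Lambda)\equiv\beta. \tag{2.1}$$

For Lagrangian subspaces $K,K'$, put $[K:K']=\dim K/(K\cap K')$. For a symmetric form in characteristic different from $2$, the Lagrangians fall into two families, each preserved by the isometries of determinant $1$. The number $[K:K']$ is even exactly when $K$ and $K'$ lie in the same family. In that case,
$$[K:K']+[K':K'']\equiv[K:K'']. \tag{2.2}$$

**Lemma 2.2 (Gluing Lemma).** *Suppose that*
$$\cdots\to Z^k\to P^k\oplus Q^k\to H^k(\Lambda)\to Z^{k+1}\to\cdots$$
*is exact, and that $P^m$ and $Q^m$ have Lagrangian images $K$ and $K'$. Then*
$$\hat\chi(Z)\equiv\hat\chi(P)+\hat\chi(Q)+[K:K']+\beta .$$

*Proof.* End the sequence with $P^m\oplus Q^m\to K+K'\to0$. The dimensions of the terms have even sum, and $\dim(K+K')=\frac12\dim H^m(\Lambda)+[K:K']$. ∎

**Theorem 2.3 (Audin [Au]).** *Let $M$ be a closed manifold of odd dimension $n+1\ge5$. Suppose that $M$ is stably parallelizable, or that $M$ is orientable and $4\mid n$. Then the number of double points of a generic Lagrangian immersion $M\to\mathbb C^{n+1}$ is congruent to $\hat\chi(M;\mathbb F_2)$.*

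Here $M$ may be disconnected, since distinct components meet in an even number of points. If $M$ is orientable, $4\mid n$ and $\operatorname{char}\mathbb F\ne2$, then Lusztig, Milnor and Peterson [LMP] give
$$\hat\chi(M;\mathbb F_2)-\hat\chi(M;\mathbb F)\equiv w_2w_{n-1}[M]. \tag{2.3}$$

### 2.3. Generating Families

Let $f(x,\eta)$ be a function on $\mathbb R^n\times\mathbb R^N$ such that $0$ is a regular value of $\partial_\eta f$. It **generates** the Legendrian
$$\Lambda=\{(x,\partial_xf,f):\partial_\eta f=0\}.$$
It is **linear at infinity** if it equals a nonzero linear function $A(\eta)$ outside a compact set. As a regular level set, $\Lambda$ is stably parallelizable.

On $X=\mathbb R^n\times\mathbb R^N\times\mathbb R^N$, put $\delta(x,\eta,\eta')=f(x,\eta')-f(x,\eta)$, and write $\delta^a=\{\delta\le a\}$. For small $\epsilon>0$, define
$$GH^k(f)=H^{k+N+1}(X,\delta^{\epsilon}),\qquad V^k(f)=H^{k+N}(X,\delta^{-\epsilon}).$$
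The Thom isomorphism gives $H^{k+N}(\delta^\epsilon,\delta^{-\epsilon})\cong H^k(\Lambda)$, and hence an exact sequence
$$\cdots\to GH^{k-1}(f)\to V^k(f)\xrightarrow{\,r\,}H^k(\Lambda)\to GH^k(f)\to\cdots .$$

**Theorem 2.4 (Duality [ST], [BST, Theorem 6.1]).** *The space $V^k(f)$ is dual to $GH^{n-k}(f)$. The image of $r$ equals its orthogonal complement, and it contains $H^0(\Lambda)$ when $\Lambda$ is connected.*

In particular, $K(f)=r(V^m(f))$ is Lagrangian. Put
$$\hat\chi(f)=\hat\chi(V(f))=\sum_{k\ge m}\dim GH^k(f).$$
For a homology sphere, the image of $r$ is $H^0(\Lambda)$. Exactness and duality then show that $\ker r$ has the same dimension in degrees $k$ and $n+1-k$. Hence
$$\dim GH^*(f)=2\hat\chi(f)-1. \tag{2.4}$$

## 3. Double Points of Immersed Fillings

In this section, either $\mathbb F=\mathbb F_2$, or $m$ is even and $\operatorname{char}\mathbb F\neq2$. The Legendrian $\Lambda$ need not be connected.

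### 3.1. The Filling

Let $f$ generate $\Lambda$. As in [BST, Proposition 3.1], interpolate between $tA$ and $tf$. This gives a function $F(t,x,\eta)$, defined for $t>0$, such that:

- $F=tf$ for $t\ge3$;
- $F=tA$ for $t\le\frac32$, and also for $(x,\eta)$ outside a fixed compact set.

After a small compactly supported perturbation, $0$ is a regular value of $\partial_\eta F$. Then $(t,x,\partial_tF,\partial_xF)$ is a Lagrangian immersion of $\{\partial_\eta F=0\}$ in $T^*(\mathbb R_+\times\mathbb R^n)$. By multijet transversality, we may assume that its only multiple points are $d$ transverse double points, and that $F$ takes different values at the two preimages of each.

The manifold $W=\{\partial_\eta F=0,\ t\le4\}$ is compact and stably parallelizable, with boundary $\Lambda$.

**Proposition 3.1.** $\quad d\equiv\hat\chi(f)+\hat\chi(W)+[K(f):K(W)]$.

The proof occupies the rest of the section. We construct groups that behave like the cohomology of an $(n+2)$-manifold whose boundary is obtained by gluing $W$ to $V(f)$. We then show that their intersection form has even rank.

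### 3.2. Sublevel Sets

On $[1,4]\times X$, put
$$\Delta(t,x,\eta,\eta')=F(t,x,\eta')-F(t,x,\eta).$$
The involution $\iota$ exchanging $\eta$ and $\eta'$ satisfies $\Delta\circ\iota=-\Delta$.

Write $\Delta=t\ell+\vartheta$, where $\ell=A(\eta')-A(\eta)$ and $\vartheta$ is bounded. Multiply $\vartheta$ by an $\iota$-invariant cutoff in $(\eta,\eta')$ that equals $1$ on a large ball and has small gradient. Outside that ball, one of $\partial_\eta\Delta$ and $\partial_{\eta'}\Delta$ remains close to $\pm tA$. The change therefore affects neither the critical points nor the groups of Section 2.3 at $t=4$.

We may thus assume that $\Delta=t\ell$ outside a compact set. Take a large round ball $B\subset X$, and put
$$E=[1,4]\times B,\qquad B_4=\{4\}\times B,\qquad \Omega^a=E\cap\{\Delta\le a\}.$$
For small $\epsilon>0$, define
$$Y_c^k=H^{k+N}(E,\Omega^\epsilon\cup B_4),\qquad Y^k=H^{k+N}(E,\Omega^{-\epsilon}),\qquad Z^k=H^{k+N}(\Omega^\epsilon\cup B_4,\Omega^{-\epsilon}).$$
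Replacing $B$ by $X$ does not change these groups. They form an exact sequence
$$\cdots\to Y_c^k\to Y^k\to Z^k\to Y_c^{k+1}\to\cdots. \tag{3.1}$$

**Lemma 3.2.** *We have $\dim Y^*\equiv\beta+d$ and*
$$\hat\chi(Z)\equiv\hat\chi(f)+\hat\chi(W)+[K(f):K(W)]+\beta .$$

*Proof.* The critical set of $\Delta$ at level $0$ is the copy of $W$ in $\{\eta=\eta'\}$. In the normal coordinates $u=\eta'-\eta$ and $v=\partial_\eta F$, we have $\Delta=\langle u,v\rangle+O(|u|^2)$. So $W$ is a Morse–Bott critical manifold of index $N$ with trivial negative bundle. The same holds for $\partial W$ in $B_4$. Consequently
$$H^{k+N}(\Omega^\epsilon,\Omega^{-\epsilon})\cong H^k(W),$$
compatibly with restriction to $B_4$. The Mayer–Vietoris sequence of $\Omega^\epsilon\cup B_4$ becomes
$$\cdots\to Z^k\to H^k(W)\oplus V^k(f)\to H^k(\Lambda)\to\cdots,$$
and the Gluing Lemma gives the second formula.

Each double point gives two nondegenerate critical points of $\Delta$, exactly one of which has positive value. On $\{\Delta\ge\epsilon\}\subset[1,4]\times X$ there is a descending gradient-like field that is tangent to $\{t=1\}$ and points inward along $\{t=4\}$. Indeed, $\Delta=\ell$ on the first face, and $\partial_t\Delta=\Delta/4>0$ on the second. Thus $(E,\Omega^\epsilon)$ has $d$ relative cells. The first formula now follows from (2.1). ∎

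### 3.3. The Linking Form

Put $q=m+N$, so that $E$ is a ball of dimension $2q+1$. Since $\Omega^{-\epsilon}$ is disjoint from $\iota(\Omega^{-\epsilon})$, linking numbers in the interior of $E$ define a bilinear form
$$\lambda(a,b)=\operatorname{lk}(a,\iota b),\qquad a,b\in H_q(\Omega^{-\epsilon}).$$

**Lemma 3.3.** $\quad\hat\chi(Z)\equiv\dim Y^*+\operatorname{rank}\lambda$.

*Proof.* Let $\Theta=E\cap\{\Delta\ge\epsilon\}=\iota(\Omega^{-\epsilon})$. Its boundary consists of $\{\Delta=\epsilon\}$, of $\Theta\cap B_4$, and of its intersection $\Theta_0$ with $(\{1\}\times B)\cup([1,4]\times\partial B)$. On the last set $\Delta=t\ell$, so $\Theta_0$ is contractible. Excision and Lefschetz duality give
$$Y_c^k\cong H_{n+N+1-k}(\Theta,\Theta_0)\cong\widetilde H_{n+N+1-k}(\Omega^{-\epsilon})\cong(Y^{n+2-k})^*.$$

Take the class in $Y_c^{m+1}$ dual to a cycle $\iota b$ in $\Theta$. Its value on a chain with boundary $a\subset\Omega^{-\epsilon}$ is the intersection number of that chain with $\iota b$, which is $\pm\lambda(a,b)$. Hence $Y_c^{m+1}\to Y^{m+1}$ has the same rank as $\lambda$.

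Ending (3.1) at the image of this map, we obtain
$$\hat\chi(Z)+\operatorname{rank}\lambda\equiv\sum_{k\le m}\dim Y^k+\sum_{k\le m+1}\dim Y_c^k=\dim Y^*. \qquad ∎$$

**Lemma 3.4.** *The form $\lambda$ is alternating, and so has even rank.*

*Proof.* The linking number of $q$-cycles is $(-1)^{q+1}$-symmetric, and $\iota$ has degree $(-1)^N$. Therefore
$$\lambda(a,b)=(-1)^{m+1}\lambda(b,a).$$
This settles the case in which $m$ is even and $\operatorname{char}\mathbb F\ne2$.

Now let $\mathbb F=\mathbb F_2$. Let $U$ be the interior of $E$ with the fixed set of $\iota$ removed. Since $\Delta$ vanishes on the fixed set, a cycle $a$ in $\Omega^{-\epsilon}$ may be taken in $U$. Since $U\simeq S^{N-1}$ and $q>N-1$, it bounds a piecewise linear chain $c$ in $U\times[0,1)$ that meets $U\times\{0\}$ only in $a$. Then $\lambda(a,a)$ is the intersection number $c\cdot\iota c$.

Subdivide $c$ so finely that a simplex can meet the $\iota$-image of a simplex only if the two have no common vertex. A generic perturbation of the vertices then makes $c$ transverse to $\iota c$. The intersections are the ordered pairs $(p,p')$ in the domain of $c$ with $c(p)=\iota c(p')$. Exchanging $p$ and $p'$ is an involution of this set. It is free because $\iota$ acts freely on $U$. Hence $\lambda(a,a)=0$. ∎

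Lemmas 3.2, 3.3 and 3.4 together prove Proposition 3.1.

## 4. Counting Crossings

We now work in one of two cases:

- **(A)** $\mathbb F=\mathbb F_2$, and $\Lambda$ is an integral homology sphere;
- **(B)** $4\mid n$, and $\operatorname{char}\mathbb F\ne2$.

### 4.1. Comparing Two Fillings

**Proposition 4.1.** *Let $h$ be a Legendrian regular homotopy between embeddings $\Lambda_0,\Lambda_1$ of $\Lambda$. Let $W_i$ be a stably parallelizable immersed Lagrangian filling of $\Lambda_i$ with $d_i$ transverse double points. If $M=W_0\cup_\Lambda W_1$ is orientable, then*
$$I(h)\equiv d_0+d_1+\hat\chi(W_0)+\hat\chi(W_1)+[K(W_0):K(W_1)].$$

The orientability hypothesis is automatic when $\Lambda$ is connected, and also when $W_1$ is a union of disks.

*Proof.* After a small isotopy, the Reeb chords of $\Lambda_1$ are nondegenerate. By Whitney's formula for the Lagrangian projection, their number is congruent to $\frac12\chi(\Lambda)\equiv\beta$.

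We first construct a Lagrangian immersion of $M$. The homotopy $h$ gives an immersed Lagrangian concordance with one double point for each crossing [EEMS, Lemma 3.2]. Attach it to $W_0$. Choose $R$ so that both the resulting filling and $W_1$ are cylindrical over $\Lambda_1$ for $t\ge R$.

For a positive function $\varphi(t)$, consider the Lagrangian immersion
$$(t,(x,y,z))\longmapsto(t,\ x,\ \varphi'(t)z,\ \varphi(t)y)\in T^*\mathbb R^{n+1},\qquad(x,y,z)\in\Lambda_1 .$$
The choice $\varphi=t$ gives the cylinder over $\Lambda_1$. Choose $\varphi$ on $[R,3R]$ equal to $t$ near $R$ and to $4R-t$ near $3R$, with a nondegenerate maximum as its only critical point. This piece has one transverse double point for each Reeb chord.

Attach the first filling at $t=R$. At $t=3R$, attach the image of $W_1$ under the cotangent lift of $t\mapsto4R-t$. The result is a Lagrangian immersion of $M$ whose number of double points is congruent to
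$$d_0+I(h)+\beta+d_1 .$$

Next we check that Theorem 2.3 applies. This is immediate if $4\mid n$. Otherwise we are in case (A) with $\pi_n(SO)=0$. Every map $\Lambda\to SO$ is then null-homotopic, so stable framings of $W_0$ and $W_1$ glue to one of $M$.

In case (B) we must also change coefficients. The manifold $M$ is covered by two open sets on which its tangent bundle is stably trivial. Products of two Stiefel–Whitney classes of positive degree therefore vanish, and (2.3) gives $\hat\chi(M;\mathbb F)\equiv\hat\chi(M;\mathbb F_2)$.

In both cases, Theorem 2.3 and the Gluing Lemma give
$$d_0+I(h)+\beta+d_1\equiv\hat\chi(M)\equiv\hat\chi(W_0)+\hat\chi(W_1)+[K(W_0):K(W_1)]+\beta. \qquad ∎$$

### 4.2. The Formulas for Generating Families

*Proof of Theorems 1.1 and 1.2.* Let $W_i$ be the filling built from $f_i$ in Section 3, and let $h$ be any Legendrian regular homotopy from $\Lambda_0$ to $\Lambda_1$. Substitute Proposition 3.1 into Proposition 4.1. The three bracket terms vanish in case (A), and they combine by (2.2) in case (B). Thus
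$$I(h)\equiv\hat\chi(f_0)+\hat\chi(f_1)+[K(f_0):K(f_1)].$$
Taking $f_0=f_1$ shows that $I$ vanishes on loops. Lemma 2.1 now gives Theorem 1.2 and, with (2.4), Theorem 1.1. ∎

We will also need links. In case (B), let $\Lambda$ be a link of $c$ spheres, and define
$$\mu(\Lambda)=c+I(h)\pmod 2,$$
where $h$ joins $\Lambda$ to the standard unlink. This is independent of $h$, by Proposition 4.1 with both fillings made of standard disks. Taking only $W_1$ to be made of disks, we find that every generating family $f$ of $\Lambda$ satisfies
$$\hat\chi(f)\equiv\mu(\Lambda). \tag{4.1}$$
By first separating two disjoint links, we also see that
$$\mu(\Lambda\sqcup\Lambda')\equiv\mu(\Lambda)+\mu(\Lambda')+\operatorname{lk}(\Lambda,\Lambda'). \tag{4.2}$$

**Example 4.2.** The Hopf link has $\mu=1$. In [BST, Section 6.2] it is given generating families with polynomials $t^n+1$ and $2t^n+t^a+t^{n-1-a}$. Their semicharacteristics are $1$ and $3$, in agreement with (4.1).

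## 5. Sheaves

From now on, $4\mid n$ and $\operatorname{char}\mathbb F\ne2$. A sheaf does not come with an immersed filling. Instead, we enlarge $\Lambda$ to a link on which the sheaf can be compared with generating families.

### 5.1. Filtered Morphisms and Duality

Identify $J^1\mathbb R^n$ with the rays of covectors on $\mathbb R^n\times\mathbb R$ that are positive on $\partial_z$. A **sheaf on $\Lambda$** is a bounded complex of sheaves on $\mathbb R^n\times\mathbb R$, with compact support and finite-dimensional stalks, whose microsupport away from the zero section is the cone over $\Lambda$. It is **simple**, or of microlocal rank one, if its microlocal stalks have total dimension one [KS].

Contact isotopies transport sheaves and preserve their Ext groups [GKS]. We may therefore assume that $\Lambda$ is real analytic with nondegenerate chords, so that the sheaves are constructible.

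Let $T_t$ denote translation in $z$. We use three known results.

**(S1)** The complexes $R\operatorname{Hom}(\mathcal F,T_t\mathcal G)$, with their continuation maps, are the levels of an acyclic, finite, $\mathbb R$-filtered complex $P(\mathcal F,\mathcal G)$. Its graded piece at $t$ is naturally the complex of sections of $\mu hom(\mathcal F,T_t\mathcal G)$ over the positive covectors. For simple sheaves, each nondegenerate chord contributes one dimension. The piece of $P(\mathcal F,\mathcal F)$ at $0$ has cohomology $H^*(\Lambda)$, and the identity maps to $1$. See [GS, Ik, Li].

**(S2)** Let $\phi$ be a microlocal isomorphism along $\Lambda$ between $\mathcal F_0$ and $\mathcal F_1$. For small $\epsilon$, it is induced by an isomorphism between the families of **doubles** $\operatorname{Cone}(\mathcal F_i\to T_a\mathcal F_i)$, $0<a\le\epsilon$. See [Gu, Part 11] and [KL].

**(S3)** A generating family $f$ of $\Lambda$ gives a simple sheaf $\mathcal F_f$ on $\Lambda$ with $\operatorname{Ext}^k(\mathcal F_f,\mathcal F_f)\cong V^k(f)$. Its microlocal degrees are given by the fiberwise Morse indices of $f$. See [Sh].

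We need the duality theorem of [Li] in the following symmetric form.

**Lemma 5.1.** *There is a natural perfect pairing of filtered complexes*
$$P(\mathcal F,\mathcal G)\otimes P(\mathcal G,\mathcal F)\to\mathbb F[-n],$$
*with the target in filtration level $0$. It is graded symmetric up to filtered homotopy.*

*Proof.* We work in Tamarkin's category [GS], with convolution $\star$ in $z$ and unit $\mathbf 1=\mathbb F_{\{z\ge0\}}$. Over a point, its finite constructible objects are the finite filtered complexes, and $\star$ is their tensor product.

The object $\mathcal F^\vee=\mathcal Hom^\star(\mathcal F,\mathbf 1)$ is a shift of the Verdier dual of $\mathcal F$, reflected in $z$. In particular, $\mathcal F^{\vee\vee}\cong\mathcal F$. Let $\pi$ forget $x$. The natural map
$$\pi_!(\mathcal F^\vee\star\mathcal G)\to\pi_*\mathcal Hom^\star(\mathcal F,\mathcal G)=P(\mathcal F,\mathcal G) \tag{5.1}$$
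is an isomorphism at each level $t$ where the Legendrians of $\mathcal F$ and $T_t\mathcal G$ are disjoint [KS, Proposition 5.4.14]. This covers all but finitely many levels, so (5.1) is an isomorphism.

Define the pairing by the cup product, followed by the two evaluation maps and by integration $\pi_!\mathbf 1\to\mathbf 1[-n]$. This definition is symmetric in the two factors. Under Verdier duality and $\mathcal F^{\vee\vee}\cong\mathcal F$, its adjoint is the map (5.1) for $(\mathcal G,\mathcal F)$. Hence it is perfect. ∎

Since $P$ is acyclic, the lemma gives
$$H^k\big(P_{<0}(\mathcal F,\mathcal G)\big)\cong\operatorname{Ext}^{n+1-k}(\mathcal G,\mathcal F)^*. \tag{5.2}$$
Put $\hat\chi(\mathcal F)=\hat\chi(\operatorname{Ext}^*(\mathcal F,\mathcal F))$.

Suppose that $\Lambda$ is a sphere, and consider the exact sequence of $P_{<0}\subset P_{\le0}$. By (5.2), the image of $\operatorname{Ext}^*(\mathcal F,\mathcal F)$ in $H^*(\Lambda)$ is one-dimensional, so it is $H^0(\Lambda)$. As in (2.4), we conclude that
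$$\dim\operatorname{Ext}^*(\mathcal F,\mathcal F)=2\hat\chi(\mathcal F)-1. \tag{5.3}$$

The following proposition is proved in the appendix.

**Proposition 5.2 (Independence).** *If $\mathcal F_0$ and $\mathcal F_1$ are simple sheaves on the same link of spheres, with the same microlocal degrees, then $\hat\chi(\mathcal F_0)\equiv\hat\chi(\mathcal F_1)$.*

### 5.2. Reduction to Generating Families

For a simple sheaf $\mathcal F$ on a link of spheres $\Lambda$, define its **defect** by
$$e(\mathcal F)=\hat\chi(\mathcal F)+\mu(\Lambda)\pmod2 .$$
It is unchanged by shifts and translations. By (4.1) and (S3), it vanishes for sheaves that come from generating families.

**Lemma 5.3.** *For sheaves on disjoint links, $e(\mathcal F\oplus\mathcal G)=e(\mathcal F)+e(\mathcal G)$.*

*Proof.* The complex $P(\mathcal F,\mathcal G)$ has no graded piece at $0$. Thus (5.2) gives
$$\hat\chi(\mathcal F\oplus\mathcal G)=\hat\chi(\mathcal F)+\hat\chi(\mathcal G)+\dim\operatorname{Ext}^*(\mathcal F,\mathcal G).$$
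By (S1), the last term is congruent to the number of Reeb chords running from one link to the other in a fixed direction. This is the linking number modulo $2$. Now apply (4.2). ∎

*Proof of Theorem 1.3.* By (5.3) and Lemma 2.1, it suffices to prove that $e(\mathcal F)=0$.

Choose a Legendrian regular homotopy $\Lambda_s$, $0\le s\le1$, from $\Lambda$ to the unknot. The stable Gauss map of its trace is null-homotopic, because this holds for the unknot. By the theorem of Giroux and Latour [Gi, La], the trace is generated by a function $g_s(x,\eta)$ on a neighborhood $O$ of its compact fiber critical set $\Sigma$, with no condition at infinity. Shrink $O$ and extend $g$ with compact support.

We now use the doubling construction of [ACGK]. Choose $a(s,x,\eta)$ equal to $1$ near $\Sigma$ and to $-1$ outside a compact subset of $O$. With an additional fiber variable $w$, put
$$G_s(x,\eta,w)=g_s(x,\eta)+w^3-3\sigma^2a(s,x,\eta)\,w .$$
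The fiber critical equations are $w^2=\sigma^2a$ and $\partial_\eta g=3\sigma^2w\,\partial_\eta a$. On the compact set where $a\ge0$ and $a$ is not locally equal to $1$, we have $\partial_\eta g\ne0$. So for small $\sigma>0$ the solution set is $\Sigma\times\{\pm\sigma\}$.

Thus $G_s$ generates $\Lambda_s^-\cup\Lambda_s^+$, where $\Lambda_s^\pm=T_{\pm2\sigma^3}\Lambda_s$. To make $G_s$ linear at infinity, cut off $G_s-(w^3+3\sigma^2w)$ at large $|w|$ and use $w^3+3\sigma^2w$ as a fiber coordinate.

Let $\theta(w)\in[0,1]$ equal $0$ for $w\ge\sigma/2$ and $1$ for $w\le-\sigma/2$. For a large integer $k$, put
$$G'_s(x,\eta,w)=G_{s+\theta(w)/k}(x,\eta,w).$$
The fiber gradient of $G$ is bounded away from zero on $\{|w|\le\sigma/2\}$. Hence $G'_s$ has no fiber critical points there, and it generates $\Lambda^-_s\cup\Lambda^+_{s+1/k}$.

Consider the union of spheres
$$\Lambda_0^-\cup\bigcup_{j=1}^k\big(\Lambda^+_{j/k}\cup\Lambda^-_{j/k}\big).$$
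Make it embedded by a small perturbation of the components other than $\Lambda_0^-$. To do so, perturb the generating families near their fiber critical sets, using the same perturbation wherever a component occurs twice.

Let $\mathcal U$ come from a generating family of the unknot $\Lambda_1^-$. The link carries the two simple sheaves
$$T_{-2\sigma^3}\mathcal F\oplus\bigoplus_{j=1}^{k}\mathcal F_{G_{j/k}}\qquad\text{and}\qquad\bigoplus_{j=0}^{k-1}\mathcal F_{G'_{j/k}}\oplus\mathcal U .$$
Along every component other than $\Lambda_0^-$ and $\Lambda_1^-$, the two relevant generating families agree near the critical set. After shifting $\mathcal F$ and $\mathcal U$, the two sheaves therefore have the same microlocal degrees.

By Proposition 5.2, their defects are equal. By Lemma 5.3, the first defect is $e(\mathcal F)$ and the second is $0$. ∎

## Appendix A. Proof of the Independence Proposition

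Let $P_0,P_1$ be acyclic finite filtered complexes, and let $\Phi$ be an isomorphism between the cohomologies of their graded pieces. Acyclicity trivializes the determinant line of each associated graded complex. The **torsion** $\tau(\Phi)\in\mathbb F^\times$ is the determinant of $\Phi$ in these trivializations. It is multiplicative under composition.

Let $\mathcal F_0,\mathcal F_1$ be as in Proposition 5.2. On the link, $\mu hom(\mathcal F_0,\mathcal F_1)$ is a local system of rank one in degree $0$. It is trivial because the components are simply connected, so there is a microlocal isomorphism $\phi:\mathcal F_0\to\mathcal F_1$. By (S1), conjugation by $\phi$ defines an isomorphism $\Phi$ between the graded pieces of $P(\mathcal F_0,\mathcal F_0)$ and those of $P(\mathcal F_1,\mathcal F_1)$.

**Lemma A.1.** *The map $\Phi$ preserves the pairings on the graded pieces, and $\tau(\Phi)=1$.*

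*Proof.* By (S2), $\phi$ is represented by morphisms $\mathcal F_0\to\mathcal D\leftarrow\mathcal F_1$, where $\mathcal D\cong\operatorname{Cone}(T_{-\epsilon}\mathcal F_i\to\mathcal F_i)$. Take $\epsilon$ smaller than all gaps between the filtration levels. Applied in either variable, these morphisms induce isomorphisms on the graded pieces at those levels. Naturality in Lemma 5.1 gives $\langle\phi u,v\rangle=\langle u,v\phi\rangle$, and similarly in the other variable. Hence $\Phi$ preserves the pairings.

Now factor $\Phi$ through the graded pieces of $P(\mathcal F_0,\mathcal F_1)$. We show that the first factor has torsion $1$. The argument for the second is the same with the variables exchanged.

Let $S_\xi$ be translation by $\xi$ in the $x_1$ direction. Let $\tau(\xi)$ be the torsion of the isomorphism induced by $\phi$ between the graded pieces of $P(\mathcal F_0,S_\xi\mathcal F_0)$ and $P(\mathcal F_0,S_\xi\mathcal F_1)$. By analyticity, each $\xi$ has only finitely many exceptional levels $t$ at which $\Lambda$ meets $T_tS_\xi\Lambda$.

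Fix $\xi_0$, and choose a grid $t_j=t_0+j\epsilon$ that misses its exceptional levels. The grid also misses those of all nearby $\xi$. Coarsen both filtrations to this grid. The resulting graded pieces are
$$R\operatorname{Hom}\big(\mathcal F_0,\ T_{t_j}S_\xi\operatorname{Cone}(\mathcal F_i\to T_\epsilon\mathcal F_i)\big),\qquad i=0,1 .$$
The isomorphism of doubles identifies these pieces. Because it is defined for the whole family $0<a\le\epsilon$, it respects their finer filtrations and induces $\phi$ on the finer graded pieces. By multiplicativity of determinants, we may compute $\tau(\xi)$ from the coarse filtrations.

By noncharacteristic deformation, the coarse filtered complexes and the isomorphisms between their pieces are locally constant near $\xi_0$. So $\tau(\xi)$ is locally constant on $\mathbb R$. For large $\xi$ the supports are disjoint, and $\tau(\xi)=1$. Hence $\tau(0)=1$. ∎

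*Proof of Proposition 5.2.* Replace each $P(\mathcal F_i,\mathcal F_i)$ by a model whose differential strictly lowers the filtration. Using $\Phi$, regard these models as two acyclic differentials $\partial_0,\partial_1$ on one filtered graded vector space $C$.

Represent the pairings of Lemma 5.1 by filtered chain maps $b_0,b_1$. Symmetrizing does not change their associated graded pairings, so we may take them graded symmetric. They are nondegenerate, and by Lemma A.1 their associated graded pairings agree.

It follows that $b_1=b_0(u\,\cdot,\cdot)$, where $u$ is self-adjoint and $u-1$ strictly lowers the filtration. Since $2$ is invertible, the binomial series gives a self-adjoint unipotent square root of $u$. After conjugating $\partial_1$ by it, we may assume that $b_0=b_1=b$. This changes neither the filtration nor the torsion.

Since $m$ is even, $b$ is symmetric on $C^m$. Each $\partial_i$ is its own adjoint up to sign, so
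$$L_i=C^m\cap\ker\partial_i=C^m\cap\operatorname{im}\partial_i$$
is Lagrangian.

We construct an isometric chain isomorphism $\gamma:(C,\partial_0)\to(C,\partial_1)$. The two differentials have the same rank in each degree, so there is an isomorphism between the exact sequences
$$\cdots\to C^{m-2}\to C^{m-1}\to L_i\to0,\qquad i=0,1.$$
Extend $L_0\to L_1$ to an isometry $\gamma_m$ of $C^m$ by Witt's theorem. For $k>m$, let $\gamma_k$ be the inverse adjoint of $\gamma_{n-k}$. Taking adjoints shows that $\gamma$ is a chain map.

Lemma A.1 now gives
$$1=\prod_k(\det\gamma_k)^{(-1)^k}=\det\gamma_m,$$
because the factors in degrees $k$ and $n-k$ cancel. Hence $L_0$ and $L_1$ lie in the same family.

The graded piece at level $0$ is $H^*(\Lambda)$, which vanishes in degree $m$. So $C^m_{<0}$ is also Lagrangian, and
$$\dim(L_0\cap C^m_{<0})\equiv\dim(L_1\cap C^m_{<0}).$$
The space $L_i\cap C^m_{<0}$ consists of the degree $m$ cycles of $(C_{<0},\partial_i)$. Truncating that complex and using (5.2), we obtain
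$$\dim(L_i\cap C^m_{<0})\equiv\sum_{k<m}\dim C^k_{<0}+\sum_{k>m}\dim\operatorname{Ext}^k(\mathcal F_i,\mathcal F_i).$$
Thus the parity of the last sum is independent of $i$. So is the parity of $\dim\operatorname{Ext}^*(\mathcal F_i,\mathcal F_i)\equiv\dim C_{<0}$. Subtracting gives $\hat\chi(\mathcal F_0)\equiv\hat\chi(\mathcal F_1)$. ∎
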